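# Extremal facets of spherical random polytopes: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux, Rademacher, Schütt and Werner determined the order of the expected largest and smallest facet area of the convex hull of $N$ random points on a sphere. We give a short proof of their theorem that uses no integral geometry and no second-moment computation. A stereographic dilation reduces all local estimates to one estimate for a single random simplex. That estimate comes from the distance of a random point to a flat of codimension two.

## 1. Introduction

Let $n\ge2$ and $N\ge n+1$. Let $X_1,\dots,X_N$ be independent uniform points on the unit sphere $S\subset\mathbb R^n$. Let $M_N$ and $m_N$ be the largest and smallest $(n-1)$-dimensional volume of a facet of their convex hull.

Throughout, $c$ and $C$ are positive constants that depend only on $n$ and may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Put
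$$
d=n-1,\qquad \alpha=\begin{cases}1,&n=2,\\ 5/3,&n=3,\\ 2,&n\ge4.\end{cases}
$$

**Theorem** (Leroux, Rademacher, Schütt and Werner [5, Theorems 1 and 2]). *For all $n\ge 2$ and $N\ge n+1$,*
$$
\mathbb E M_N\asymp\frac{\log N}{N},\qquad \mathbb E m_N\asymp N^{-1-1/\alpha}.
$$
*Thus $\mathbb E m_N$ has order $N^{-2}$, $N^{-8/5}$ and $N^{-3/2}$ for $n=2$, $n=3$ and $n\ge4$, respectively. For $n=2$, more precisely,*
$$
3\sqrt3\,N^{-2}\le \mathbb E m_N\le 2\pi N^{-2}.
$$

**Previous work.** To my knowledge, the only earlier proof is the original one. It applies the spherical Blaschke–Petkantschin formula five times and estimates the resulting integrals separately. It also uses Miles's formula for the mean volume of a random simplex, a net estimate for the Hausdorff distance, and two second-moment computations.

For the related Poisson–Delaunay tessellation, Chenavier [2] proved limit laws for the largest and smallest area in the plane, and Otto [7] treated large cells in any dimension. Both use Poisson approximation, and their results concern convergence in distribution in a different model.

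**What is new.** The contribution is the proof, which differs from [5] in three main ways.

1. *The exponents come from codimension two* (Lemma 1). The simplex spanned by $X_1,\dots,X_n$ has volume at most $t$ with probability $\asymp t^\alpha$. The reason is that any $n-1$ of its vertices span a flat of codimension two. Dimension three is exceptional because there the planar projection of the uniform measure has unbounded density.
2. *One dilation replaces the integral geometry* (Lemma 2). Up to constants, a random simplex whose circumsphere lies in a small cap is a scaled copy of the simplex of Lemma 1. The only volume formula needed is that of a pyramid.
3. *One conditioning replaces both second-moment computations* (Lemma 4). It produces large and small facets alike. It also gives an exponential tail bound for $m_N$, where [5] has a polynomial one.

The constants for general $n$ are left unspecified, as in Theorems 1 and 2 of [5].

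**Borrowed ideas.** From [5] I keep the union bound over possible facets, and the idea of looking for facets in disjoint caps that contain exactly $n$ points. Bounding empty regions by a union bound over tuples is standard in geometric sampling [3]. Stereographic projection was linked to convex hulls and empty spheres by Brown [1]. Conditioning to make disjoint caps independent is in the spirit of Reitzner's variance bound [8].

**Tools.** We use the following textbook facts, and the law of uniform spacings in Section 5.

- **(F1)** For $1\le k<n$, the orthogonal projection of a uniform point of $S$ onto a $k$-dimensional subspace has density $f_k(z)=c_{n,k}(1-|z|^2)^{(n-k-2)/2}$ on the open unit ball.
- **(F2)** Stereographic projection from $e\in S$ is a diffeomorphism from $S\setminus\{e\}$ to $\mathbb R^d$. It maps the $(d-1)$-spheres in $S$ that avoid $e$ to spheres of $\mathbb R^d$.
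- **(F3)** (Bounded differences [6].) Let $K$ be a function of $N$ independent variables that changes by at most $2$ when one variable changes. Then $\mathbb P(K\le \mathbb EK-y)\le e^{-y^2/(2N)}$ for $y>0$.

Let $\sigma$ be the uniform probability measure on $S$. Caps are closed and their radii are angular. A cap of radius $\theta\le\pi$ has measure proportional to $\int_0^\theta\sin^{d-1}u\,du\asymp\theta^d$.

Hyperplanes are $\sigma$-null. Hence, almost surely, any $n$ sample points span a hyperplane that contains neither the origin nor another sample point, and every facet is a simplex. For a tuple $x=(x_1,\dots,x_n)$, let $V(x)$ be the $d$-dimensional volume of its convex hull. Write $X=(X_1,\dots,X_n)$ and $V=V(X)$.

## 2. One random simplex

**Lemma 1.** *For $0<t\le1$ we have $\mathbb P(V\le t)\asymp t^\alpha$. The upper bound therefore holds for all $t>0$.*

*Proof.* For $n=2$ the probability equals $\frac2\pi\arcsin\frac t2$. For $n\ge3$, put $L_j=\operatorname{aff}(X_1,\dots,X_j)$ and $h_j=\operatorname{dist}(X_{j+1},L_j)$, so that
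$$
d!\,V=h_1h_2\cdots h_d .
$$
The flat $L_d$ has codimension two. Orthogonal projection along it sends it to a point $a$ in a plane, with $|a|=\operatorname{dist}(0,L_d)$. By (F1),
$$
q(\varepsilon):=\mathbb P(h_d\le\varepsilon\mid X_1,\dots,X_d)=\int_{|z-a|\le\varepsilon}f_2(z)\,dz. \tag{1}
$$

*The case $n\ge4$.* Here $f_2$ is bounded, so $q(\varepsilon)\lesssim\varepsilon^2$ and
$$
\mathbb P(V\le t)\lesssim t^2\,\mathbb E\big[(h_1\cdots h_{d-1})^{-2}\big].
$$
For $j<d$, choose a flat of codimension three containing $L_j$. The distance from $X_{j+1}$ to this flat is at most $h_j$. Projecting along it and using (F1), we get, for some $a'\in\mathbb R^3$,
$$
\mathbb E[h_j^{-2}\mid X_1,\dots,X_j]\lesssim\int_{z\in\mathbb R^3,\ |z|<1}\frac{dz}{|z-a'|^{2}\sqrt{1-|z|^2}}\le4\pi^2 .
$$
For the last inequality use polar coordinates about $a'$. The Jacobian cancels $|z-a'|^2$, and along any chord of the unit ball the remaining factor has integral $\int_{-\ell}^{\ell}(\ell^2-v^2)^{-1/2}dv=\pi$. Successive conditioning now gives $\mathbb P(V\le t)\lesssim t^2$.

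For the lower bound, note that $V\le h_d$, since $h_j\le2$ and $2^{d-1}\le d!$. The event $|X_1+X_2|\le1$ has positive probability. On it $|a|\le\frac12$, so (1) gives $q(t/4)\gtrsim t^2$. Hence $\mathbb P(V\le t)\gtrsim t^2$.

*The case $n=3$.* By (F1), $\langle X_1,X_2\rangle$ is uniform on $[-1,1]$. So $b=h_1=|X_1-X_2|$ has density $b/2$ on $[0,2]$. Since $|a|^2=1-b^2/4$, the number $\delta=1-|a|$ lies in $[b^2/8,\,b^2/4]$.

Now $f_2(z)\asymp u^{-1/2}$, where $u=1-|z|>0$. On the disc in (1) we have $|u-\delta|\le\varepsilon$, and each circle about the origin meets this disc in length at most $2\pi\varepsilon$. Hence
$$
q(\varepsilon)\lesssim\varepsilon\int_{\max(\delta-\varepsilon,0)}^{\delta+\varepsilon}\frac{du}{\sqrt u}\lesssim\frac{\varepsilon^2}{\sqrt{\delta+\varepsilon}} .
$$
If $\varepsilon\le\delta$, the disc lies in the unit disc, and so also $q(\varepsilon)\gtrsim\varepsilon^2/\sqrt{\delta+\varepsilon}$.

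Take $\varepsilon=2t/b$ and substitute $b=t^{1/3}v$:
$$
\mathbb P(V\le t)\lesssim\int_0^2\frac{(t/b)^2}{\sqrt{b^2+t/b}}\,b\,db\le t^{5/3}\int_0^\infty\frac{dv}{\sqrt{v^4+v}}\lesssim t^{5/3}.
$$
For $t\le\frac18$ and $3\le v\le4$ we have $b\le2$ and $\varepsilon\le\delta$, so this range of $v$ gives the matching lower bound. Monotonicity in $t$ covers $\frac18\le t\le1$. ∎

## 3. All caps look alike

Say that $x\in S^n$ **fits** in a cap $D$ if its points are affinely independent and $S\cap\operatorname{aff}x\subset D$. For an interval $I$, put
$$
Q_D(I)=\mathbb P(X\text{ fits in }D,\ V\in I).
$$

Let $U$ and $\Theta\le\pi/2$ be the centre and radius of the smaller cap cut off by $\operatorname{aff}X$. By rotation invariance, $U$ is uniform and independent of $(\Theta,V)$.

Let $0<\theta\le\pi/2$, and let $D$ have radius $3\theta/2$. If $\Theta\le\theta$ and $U$ is within angle $\theta/2$ of the centre of $D$, then $X$ fits in $D$. Thus
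$$
Q_D(I)\gtrsim\theta^d\,\mathbb P(\Theta\le\theta,\ V\in I). \tag{2}
$$
Taking $\theta=\pi/2$, we see that a cap $D_*$ of radius $3\pi/4$ satisfies
$$
Q_{D_*}(I)\asymp\mathbb P(V\in I). \tag{3}
$$
The next lemma transfers this to every smaller cap.

**Lemma 2.** *Let $D$ be a cap of radius $\theta\in(0,3\pi/4]$ and measure $s$. Then:*

*(a) $Q_D([0,st])\lesssim s^nt^\alpha$ for all $t>0$, and $Q_D([0,st])\gtrsim s^nt^\alpha$ for $0<t\le1$.*

*(b) $Q_D([c_0s,\infty))\gtrsim s^n$, where $c_0>0$ depends only on $n$.*

*Proof.* Let $D\subset D_*$ both have centre $-e$. Stereographic projection from $e$ onto $e^\perp\cong\mathbb R^d$ is
$$
\Phi(y)=e+\frac{y-e}{1-\langle y,e\rangle}.
$$
It maps $D$ onto the ball of radius $\tan(\theta/2)\asymp\theta$ about the origin. On the compact set $D_*$ it changes measure by a factor $\asymp1$.

Let $x\in D_*^n$, and apply $\Phi$ to each of its points. Consider the two pyramids with apex $e$ over $x$ and over $\Phi x$. Their edge vectors at $e$ differ by the factors $1-\langle x_i,e\rangle$, and the second pyramid has height $1$. Comparing their volumes gives
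$$
V(x)\operatorname{dist}(e,\operatorname{aff}x)=V(\Phi x)\prod_{i=1}^n\big(1-\langle x_i,e\rangle\big). \tag{4}
$$
The product is $\asymp1$. By (4) and (F2), $x$ fits in $D$ if and only if $\Phi x$ is affinely independent and its circumsphere lies in the ball $\Phi(D)$.

Suppose that $x$ fits in $D_*$. Write $\operatorname{aff}x=\{y:\langle y,u\rangle=\cos\varphi\}$ with $u\in S$ and $0<\varphi<\pi$. Let $\beta\in[0,\pi]$ be the angle between $u$ and $e$. A meridian from $u$ through $e$ meets $\operatorname{aff}x$ in a point at angle $|\beta-\varphi|$ from $e$. That point lies in $D_*$, so $|\beta-\varphi|\ge\pi/4$. Therefore
$$
2\ge\operatorname{dist}(e,\operatorname{aff}x)=|\cos\beta-\cos\varphi|\ge1-\cos\tfrac\pi4 ,
$$
and (4) gives $V(x)\asymp V(\Phi x)$.

Now let $r=\tan(\theta/2)/\tan(3\pi/8)$, so that $r^d\asymp s$, and consider the dilation
$$
y\mapsto\Phi^{-1}(r\,\Phi(y)).
$$
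By the above, it maps the tuples that fit in $D_*$ bijectively onto those that fit in $D$. It multiplies their volumes $V(x)$ by factors $\asymp s$, and the product measure $\sigma^n$ by a factor $\asymp s^n$. Together with (3), this gives, for all $t>0$,
$$
s^n\,\mathbb P(V\le ct)\lesssim Q_D([0,st])\lesssim s^n\,\mathbb P(V\le Ct),\qquad Q_D([st,\infty))\gtrsim s^n\,\mathbb P(V\ge Ct).
$$
Part (a) follows from Lemma 1. Part (b) follows because $V>0$ almost surely. ∎

## 4. The four bounds

For each $N\ge n+1$, both expectations in the theorem are positive and finite. We may therefore assume that $N$ is large in terms of $n$.

### Excluding facets

**Lemma 3.** *For every interval $I$,*
$$
\mathbb P(\text{some facet has volume in }I)\le N^n\,\mathbb E\big[\mathbf 1_{\{V\in I\}}\,e^{-cN\Theta^d}\big].
$$

*Proof.* Let $w\le\frac12$ be the measure of the smaller cap cut off by $\operatorname{aff}X$, so that $w\asymp\Theta^d$. The tuple $X$ spans a facet exactly when all other sample points lie on one side of $\operatorname{aff}X$. Given $X$, this has probability
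$$
w^{N-n}+(1-w)^{N-n}\le2e^{-(N-n)w}\le 2e^{-cN\Theta^d}.
$$
Sum over the $\binom Nn\le N^n/2$ possible vertex sets. ∎

**Upper bound for $\mathbb EM_N$.** The simplex spanned by $X$ lies in a $d$-dimensional ball of radius $\sin\Theta$, so $V\lesssim\Theta^d$. Lemma 3 gives $\mathbb P(M_N\ge t)\le N^ne^{-cNt}$. Hence
$$
\mathbb EM_N\le\int_0^\infty\min\big(1,N^ne^{-cNt}\big)\,dt=\frac{n\log N+1}{cN}.
$$

**Lower bound for $\mathbb Em_N$.** Apply (2) with $\theta^d=u$, and then Lemma 2(a) with $s\asymp u$. For $0<u\le(\pi/2)^d$ and $t>0$ this gives
$$
\mathbb P(\Theta^d\le u,\ V\le t)\lesssim u^{-1}u^n(t/u)^\alpha=u^{d-\alpha}t^\alpha .
$$
The bound persists for larger $u$, because $\Theta\le\pi/2$ and $d\ge\alpha$. By Lemma 3 and the identity $e^{-y}=\int_y^\infty e^{-v}dv$,
$$
\mathbb P(m_N\le t)\le N^n\int_0^\infty e^{-v}\,\mathbb P\Big(\Theta^d\le\frac v{cN},\ V\le t\Big)\,dv\lesssim N^{n}N^{\alpha-d}t^\alpha=N^{1+\alpha}t^\alpha .
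$$
So $\mathbb P(m_N\le t)\le\frac12$ when $t$ is a small constant multiple of $N^{-1-1/\alpha}$. Hence $\mathbb Em_N\gtrsim N^{-1-1/\alpha}$.

### Producing facets

**Lemma 4.** *Let $1\le\lambda\le\frac14\log N$, and let $D$ be a cap of measure $s=\lambda/N$. For an interval $I$, put $p=s^{-n}Q_D(I)$. Then*
$$
\mathbb P(\text{no facet has volume in }I)\le2\exp\big(-c\,p\,Ne^{-2\lambda}\big).
$$

*Proof.* Fix a maximal family of pairwise disjoint caps congruent to $D$. The concentric caps of twice the radius cover $S$, so the family has $\gtrsim1/s$ members. Let $K$ be the number of members that contain exactly $n$ sample points. Since $N$ is large, $(1-s)^N\ge e^{-Ns-Ns^2}\ge e^{-\lambda-1}$. Therefore
$$
\mathbb EK\gtrsim\frac1s\binom Nn s^n(1-s)^{N-n}\gtrsim N\lambda^{n-1}e^{-\lambda}\ge Ne^{-\lambda}.
$$
Moving one sample point changes $K$ by at most $2$. So (F3) gives $\mathbb P(K\le\frac12\mathbb EK)\le\exp(-cNe^{-2\lambda})$.

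Suppose that a cap contains exactly $n$ sample points and that they fit in it. Then they span a facet. Indeed, the complement of the cap in $S$ is connected and misses their hyperplane, so all other sample points lie on one side.

Now condition on which cap of the family, if any, contains each sample point. The points remain independent, and each point assigned to a cap is uniform in it. In each of the $K$ caps, independently, the $n$ points therefore fit and span a volume in $I$ with probability exactly $p$. Thus the probability in the lemma is at most
$$
\mathbb E\big[(1-p)^K\big]\le e^{-p\,\mathbb EK/2}+\mathbb P\big(K\le\tfrac12\mathbb EK\big)\le2\exp\big(-c\,p\,Ne^{-2\lambda}\big).\qquad∎
$$

**Lower bound for $\mathbb EM_N$.** Take $\lambda=\frac14\log N$ and $I=[c_0s,\infty)$. By Lemma 2(b), $p\gtrsim1$, so
$$
\mathbb P\Big(M_N<\frac{c_0\log N}{4N}\Big)\le2e^{-c\sqrt N}\le\frac12 .
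$$
Hence $\mathbb EM_N\gtrsim(\log N)/N$.

**Upper bound for $\mathbb Em_N$.** Take $\lambda=1$ and $I=[0,t/N]$ with $0<t\le1$. By Lemma 2(a), $p\gtrsim t^\alpha$, so
$$
\mathbb P(m_N>t/N)\le2e^{-cNt^\alpha}.
$$
Every facet lies in the unit ball, so $m_N\le C$ always. Therefore
$$
\mathbb Em_N\le\frac1N\int_0^1 2e^{-cNt^\alpha}dt+C\,\mathbb P(m_N>1/N)\lesssim N^{-1-1/\alpha}+e^{-cN}\lesssim N^{-1-1/\alpha}.
$$

## 5. The constants in the plane

This step is classical, and we argue as in [5]. For $n=2$ the sample points cut the circle into $N$ arcs. Listed from $X_1$ and divided by $2\pi$, their lengths are the spacings of $N-1$ uniform points in $[0,1]$. They are therefore uniformly distributed on the simplex $\{y\in\mathbb R^N:y_i\ge0,\ \sum y_i=1\}$; see [4].

For $0\le u\le1/N$, the part of this simplex where all $y_i\ge u$ is a copy scaled by $1-Nu$. So the length $\ell$ of the shortest arc satisfies
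$$
\mathbb E\ell=2\pi\int_0^{1/N}(1-Nu)^{N-1}du=\frac{2\pi}{N^2}.
$$
All arc lengths lie in $[\ell,2\pi-\ell]$, so $m_N=2\sin(\ell/2)$. Since $N\ge 3$, we have $\ell\le2\pi/3$, and concavity of the sine gives
$$
\frac{3\sqrt3}{2\pi}\,\ell\le m_N\le\ell .
$$
Taking expectations yields $3\sqrt3\,N^{-2}\le\mathbb Em_N\le2\pi N^{-2}$. This completes the proof of the theorem. ∎
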